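\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ua}{\underline a}
\newcommand{\oa}{\overline a}

\begin{document}

\title{\bf Uniform Bounds and Time-Periodic Solutions for a One-dimensional Viscous Heat-Conducting Gas Driven by Large Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-independent bounds for large solutions of the one-dimensional viscous heat-conducting ideal gas are well understood when the gas relaxes to rest. This paper treats a gas that is permanently driven by a bounded time-dependent force of arbitrary size, and that exchanges heat with the walls through a prescribed temperature or through Newton's law of cooling. For constant transport coefficients and every adiabatic exponent, we prove that all strong solutions eventually obey positive lower and upper bounds on the specific volume and the temperature, and an $H^1$ bound, which do not depend on the initial data. For periodic forcing we obtain a time-periodic strong solution without vacuum and a compact global attractor. The main point is that a representation formula for the specific volume still has an exponentially decaying kernel, although the entropy production is not integrable in time.
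\end{abstract}

\section{Introduction}
We study a viscous heat-conducting ideal polytropic gas between two fixed walls, subject to a body force $f$ and a heat source $r$. In the Lagrangian mass coordinate $x\in(0,1)$ its motion is governed by
\begin{equation}\label{sys}
\begin{aligned}
v_t&=u_x,\\
u_t&=\sigma_x+f(t,y),\\
c_v\theta_t&=\sigma u_x+q_x+r(t,y).
\end{aligned}
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the absolute temperature $\theta>0$. The pressure, the stress, the heat flux and the position of the particle $x$ are
\begin{equation}\label{const}
p=\frac\theta v,\qquad \sigma=\frac{u_x}{v}-p,\qquad q=\frac{\kappa\theta_x}{v},\qquad y(t,x)=\int_0^xv(t,x')\,dx'.
\end{equation}
Units are chosen so that the total mass, the distance between the walls, the viscosity and the gas constant equal one. The specific heat $c_v=1/(\gamma-1)$ and the heat conductivity $\kappa$ are arbitrary positive constants.

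At the walls we require $u(t,0)=u(t,1)=0$. Given positive functions $a_0(t)$ and $a_1(t)$, we impose either the wall temperatures
\begin{equation}\tag{D}
\theta(t,0)=a_0(t),\qquad \theta(t,1)=a_1(t),
\end{equation}
or Newton's law of cooling with a constant $k>0$,
\begin{equation}\tag{N}
q(t,0)=k\big(\theta(t,0)-a_0(t)\big),\qquad q(t,1)=-k\big(\theta(t,1)-a_1(t)\big).
\end{equation}
The initial data $(v_0,u_0,\theta_0)$ are taken from
\[
\X=\Big\{(v,u,\theta)\in H^1\times H^1_0\times H^1:\ \min v>0,\ \min\theta>0,\ \int_0^1v\,dx=1\Big\},
\]
where in case (D) we add the constraints $\theta(0)=a_0(0)$, $\theta(1)=a_1(0)$. A subset of $\X$ is called \emph{bounded} if $\|(v,u,\theta)\|_{H^1}$, $\max v^{-1}$ and $\max\theta^{-1}$ are bounded on it.

Global solvability for large data goes back to Kazhikhov and Shelukhin \cite{KS}; see also \cite{AKM}. What is known about bounds that are uniform in time can be grouped as follows.
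\begin{itemize}
\item \emph{Flows that relax to rest.} On unbounded domains, Jiang \cite{Jiang} bounded $v$ by means of a localized representation formula, and Li and Liang \cite{LL} bounded $\theta$. Liao and Zhao \cite{LZ} developed this approach for a radiative and reactive gas. Stationary forces are treated in \cite{DZ,NN}. Recent results allow a weakly temperature-dependent viscosity \cite{WZ1} and an outer pressure that has a limit \cite{WZ2}. The stabilization arguments in these works rest on a dissipation that is integrable over $(0,\infty)$.
\item \emph{Large forcing without an energy equation.} For the isothermal gas, Matsumura and Nishida \cite{MN} proved uniform bounds and found periodic solutions for arbitrarily large forces, and Hoff and Ziane \cite{HZ} constructed an attractor. For the isentropic gas, Matsumura and Yanagi \cite{MY} obtained uniform bounds when $\gamma-1$ is small in terms of the data and the force.
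\item \emph{Small forcing for the full system.} Periodic strong solutions close to equilibrium were constructed in \cite{VZ,MUY}.
\item \emph{Large forcing for the full system, with weak solutions.} In three dimensions, periodic weak solutions were obtained by Feireisl, Mucha, Novotn\'y and Pokorn\'y \cite{FMNP} under Newton's law, and by Feireisl, Gwiazda and \'Swierczewska-Gwiazda \cite{FGS} under prescribed boundary temperature. An absorbing set for the energy is found in \cite{FS}. These theorems use a radiation pressure and a conductivity that grows at least like $\theta^3$. They give no pointwise bounds and do not exclude vacuum.
\end{itemize}
To the best of our knowledge the following question has remained open for the classical model \eqref{sys}: {\it do the density and the temperature stay uniformly away from zero and infinity under an arbitrarily large time-dependent force, and does every periodic force sustain a periodic strong solution?} The next two theorems answer it affirmatively.

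\begin{theorem}\label{T1}
Assume the following.
\begin{itemize}
\item $f,r\in L^\infty(0,\infty;W^{1,\infty}(0,1))$, the functions $a_0,a_1$ are Lipschitz, and for some positive constants $F,\ua,\oa$,
\begin{equation}\label{forcing}
|f|\le F,\qquad 0\le r\le F,\qquad |a_i'|\le F,\qquad \ua\le a_i\le\oa\qquad(i=0,1).
\end{equation}
\item One of these three conditions holds:
\begin{itemize}
\item[\rm(a)] the boundary condition is {\rm(N)};
\item[\rm(b)] it is {\rm(D)} and $|a_1-a_0|\le\delta$, where $\delta>0$ is a constant depending only on $c_v,\kappa,\ua,\oa$;
\item[\rm(c)] it is {\rm(D)} and $r\ge r_0$ for some constant $r_0>0$.
\end{itemize}
\end{itemize}
Then all data in $\X$ generate a unique global strong solution. If the data range over a bounded set $\mathcal B\subset\X$, then $\|(v,u,\theta)(t)\|_{H^1}$, $\max v^{-1}$ and $\max\theta^{-1}$ are bounded uniformly in $t\ge0$ and in the data.

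Moreover, there is a constant $M$, depending only on $c_v,\kappa,k,F,\ua,\oa$ (and on $r_0$ in case {\rm(c)}), with the following property. For every bounded $\mathcal B\subset\X$ there is $T_{\mathcal B}$ such that the solutions issuing from $\mathcal B$ satisfy, for all $t\ge T_{\mathcal B}$,
\begin{gather}
M^{-1}\le v(t,x)\le M,\qquad M^{-1}\le\theta(t,x)\le M\qquad(0\le x\le1),\label{abs1}\\
\|(v,u,\theta)(t)\|_{H^1}^2+\int_{t-1}^t\|(u_{xx},\theta_{xx})\|_{L^2}^2\,d\tau\le M.\label{abs2}
\end{gather}
\end{theorem}

\begin{theorem}\label{T2}
In addition to the assumptions of Theorem \ref{T1}, let $f,r,a_0,a_1$ be periodic in $t$ with period $\omega>0$. Then:
\begin{itemize}
\item there is an $\omega$-periodic strong solution, and it satisfies \eqref{abs1} and \eqref{abs2} at all times;
\item the period map $\cP:\X\to\X$ has a global attractor. That is, there is a nonempty bounded set $\mathcal A\subset\X$, compact in $C([0,1])^3$, such that $\cP\mathcal A=\mathcal A$ and $\mathcal A$ attracts every bounded subset of $\X$ in the maximum norm.
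\end{itemize}
\end{theorem}

\begin{remark} We comment on the hypotheses.
\begin{itemize}
\item Nothing is assumed about the size of $f$, of the data, or of $\gamma-1$. The choice $r=0$ is allowed in (a) and (b). Case (b) contains walls at a common temperature, and $\delta$ depends neither on $F$ nor on the data.
\item Heat exchange with the walls cannot be dropped. For insulated walls and $r=0$ the total entropy is nondecreasing, so a periodic solution must be a state of rest. This is incompatible with a force $f(t)$ that varies in time.
\item The isentropic gas $p=v^{-\gamma}$, $\gamma>1$, behaves differently. For $f=-g$, a state of rest without vacuum has $p\ge g(1-x)$, hence $\int_0^1v\,dx\le\frac{\gamma}{\gamma-1}g^{-1/\gamma}$. No such state fills the container when $g$ is large.
\item We do not cover condition (D) when $|a_1-a_0|$ is large and $\inf r=0$. The only obstruction is the last term in \eqref{ball}. We make no claim of uniqueness or stability for the periodic solution.
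\end{itemize}
\end{remark}

We now describe the proof. Its starting point is the scheme of Liao and Zhao \cite{LZ}, which builds on \cite{KS,Jiang}. One tests the momentum equation with a cut-off function to express the stress, and so obtains a formula of the type
\begin{equation}\label{LZ}
v(t,x)=G(t,0,x)v_0(x)+\int_0^tG(t,\tau,x)\,(pv)(\tau,x)\,d\tau .
\end{equation}
One then proves that $G$ decays exponentially in $t-\tau$, and bounds the temperature from below by restarting the maximum principle at times of small dissipation (see also \cite{WZh}).

In \cite{LZ} the energy bound, the decay of $G$ and the Gronwall argument for $v$ all come from an entropy inequality with finite total dissipation. A driven gas has no such inequality. In addition, a large force changes the mean stress by a large amount from one particle to another. We deal with these points as follows.
\begin{itemize}
\item[(i)] Under (D), the direct lower bound for the entropy production is only logarithmic in the temperature, while the force does work of order $\sqrt E$, where $E$ is the energy. We use a cut-off \emph{in the variables $(u,\theta)$} to express the stress at the wall. This shows that, on average in time, the entropy production is bounded below linearly in $E$ (Lemma \ref{Lwall}). Combined with the ballistic free energy, used as in \cite{CF,FS}, it yields an absorbing set for $E$. Under (N) we use instead that the outgoing entropy flux is bounded, as in \cite{FMNP}.
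\item[(ii)] We keep a separate kernel for each particle and integrate \eqref{LZ} over the neighbouring particles. The result is a renewal inequality with kernel $(1+t-\tau)^{-1}$. This kernel is not integrable, which forces exponential decay of $G$ for any size of the force (Lemma \ref{Lker}).
\item[(iii)] The temperature has to be estimated before any upper bound for $v$ is available. We adapt the duality estimate of Pierre and Schmitt \cite{PS} for reaction-diffusion systems to the total energy (Lemma \ref{Ldual}).
\item[(iv)] The pointwise bounds on $v$ do not involve derivatives of the data, and $\|(\ln v)_x\|_{L^2}$ is then contracted up to a bounded remainder. This allows us to apply Horn's fixed point theorem \cite{Horn}, although $v$ is not smoothed by the flow.
\end{itemize}

Section 2 contains the a priori estimates. The two theorems are proved in Section 3.

\bigbreak
\noindent{\bf Notations:}\quad We write $\int$ for $\int_0^1dx$, and $\|\cdot\|$, $\|\cdot\|_\infty$ for the norms of $L^2(0,1)$, $L^\infty(0,1)$. Positive and negative parts are $\xi_\pm=\max\{\pm\xi,0\}$. For a function of time, $\av{g}(t)=\int_{(t-1)_+}^tg\,d\tau$. A constant $C$ depends only on the quantities on which $M$ may depend in Theorem \ref{T1}. Constants $C_*$ and $c_*$ depend only on $c_v,\kappa,\ua,\oa$. Constants $C_N$, $T_N$, $\lambda_N$ may depend on the same quantities as $C$ and on the number $N$ in \eqref{dataN}. All these constants are positive and may change from line to line.

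\section{Some a priori estimates}
A \emph{strong solution} on $[0,T]$ is a solution with $v,\theta>0$ and
\[
(v,u,\theta)\in C([0,T];H^1),\qquad u,\theta\in L^2(0,T;H^2)\cap H^1(0,T;L^2).
\]
The classical local theory (linearization and contraction, cf.\ \cite[Chapter II]{AKM}; the forcing terms are of lower order) gives a unique strong solution for data in $\X$. Its life span is bounded below in terms of the $H^1$ norm of the data and of $\min v_0$, $\min\theta_0$. Let $[0,T^*)$ be the maximal interval of existence, and fix $N$ with
\begin{equation}\label{dataN}
N^{-1}\le v_0\le N,\qquad N^{-1}\le\theta_0\le N,\qquad |u_0|\le N .
\end{equation}
The boundary condition for $u$ gives $\int v=1$, $0\le y\le1$ and $y_t=u$.

We call a nonnegative function of time \emph{ultimately bounded} if it is at most $C_N$ on $[0,T^*)$ and at most $C$ on $[T_N,T^*)$. The time $T_N$ may be increased from one lemma to the next. Most proofs below are to be read twice, once starting from time $0$ and once from time $T_N$. In them, $K$ denotes a constant determined by the bounds already proved. It is of type $C_N$ in the first reading and of type $C$ in the second.

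We shall use the uniform Gronwall lemma \cite[Chapter III, Lemma 1.1]{Temam}. If $Z,g,g_1\ge0$ and $Z'\le gZ+g_1$ on $[t-\tau,t]$, then
\begin{equation}\label{UG}
Z(t)\le\Big(\frac1\tau\int_{t-\tau}^tZ+\int_{t-\tau}^tg_1\Big)\exp\int_{t-\tau}^tg .
\end{equation}

Define the energy, the entropy and the entropy production per unit mass by
\[
e=c_v\theta+\frac{u^2}2,\qquad s=c_v\ln\theta+\ln v,\qquad d=\frac{u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}+\frac r\theta .
\]
We also set
\begin{gather*}
E=1+\int e,\qquad S=\int s,\qquad D=\int d,\qquad \Pi=\int p,\\
\Gamma=\theta(t,0)+\theta(t,1),\qquad \Gamma^*=\frac1{\theta(t,0)}+\frac1{\theta(t,1)},\qquad B=\Gamma+\Gamma^*,
\end{gather*}
and $\Theta=(1-y)a_0+ya_1$. The first lemma collects the elementary relations between these quantities.

\begin{lemma}\label{Lbasic}
The following identities hold:
\begin{gather}
e_t=(\sigma u+q)_x+fu+r,\qquad s_t=d+\Big(\frac q\theta\Big)_x,\label{es}\\
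\frac d{dt}\int\big[(1-x)u-\ln v\big]+\Pi=-\sigma(t,0)+\int(1-x)f,\label{V1}\\
\frac d{dt}\int(1-y)u+\int(u^2+\theta)=-\sigma(t,0)+\int(1-y)f.\label{V2}
\end{gather}
Furthermore,
\begin{gather}
\frac{\max\theta}{\min\theta}\le e^{\sqrt{D/\kappa}},\qquad \min\theta\ge B^{-1}e^{-\sqrt{D/\kappa}},\qquad \|u\|_\infty^2\le D\|\theta\|_\infty,\label{osc}\\
\|\ln\theta\|+\|\ln v\|\le C_*\big(E^{1/4}+\Pi^{1/4}+\|(\ln\theta)_-\|\big).\label{logs}
\end{gather}
\end{lemma}
\begin{proof}
The identities \eqref{es} follow directly from \eqref{sys}. For \eqref{V1} and \eqref{V2}, multiply the momentum equation by $1-x$ and by $1-y$, and use
\[
\int\sigma=\frac d{dt}\int\ln v-\Pi,\qquad \int v\sigma=-\int\theta,\qquad y_t=u.
\]
Since $\int v=1$, the Cauchy--Schwarz inequality gives $\int|(\ln\theta)_x|\le\sqrt{D/\kappa}$ and $(\int|u_x|)^2\le D\int v\theta\le D\|\theta\|_\infty$. This proves \eqref{osc}. Finally, \eqref{logs} follows from $|\ln v|\le(\ln v)_++(\ln p)_++(\ln\theta)_-$, the inequality $(\ln\xi)_+\le4\xi^{1/4}$, and H\"older's inequality.
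\end{proof}

By \eqref{V2}, the stress at the wall measures the energy. Under (D) this stress is in turn controlled by the entropy production.

\begin{lemma}\label{Lwall}
Assume {\rm(D)}. There is an absolutely continuous function $\Lambda(t)$ with $|\Lambda|\le C_*$ such that
\begin{equation}\label{wall}
-\sigma(t,0)\le\Lambda'+\tfrac14\Pi+C_*D+C .
\end{equation}
\end{lemma}
\begin{proof}
Fix $h\in C_c^\infty(\mathbb R)$ with $h(0)=0$ and $h'(0)=1$. Fix $\chi\in C_c^\infty((0,\infty))$ with $\chi=1$ on $[\ua,\oa]$. Put
\[
\Lambda(t)=\int(1-y)\,h(u)\chi(\theta).
\]
By \eqref{sys},
\[
\Lambda'=-\int uh\chi+\int(1-y)h'\chi\,(\sigma_x+f)+\frac1{c_v}\int(1-y)h\chi'\,(\sigma u_x+q_x+r).
\]
The first integral and the terms containing $f$ or $r$ are bounded by $C$. At the walls we have $h=0$ and $h'\chi=1$, so integration by parts gives
\begin{align*}
\int(1-y)h'\chi\,\sigma_x&=-\sigma(t,0)+\int v\sigma h'\chi-\int(1-y)\sigma\,(h''\chi u_x+h'\chi'\theta_x),\\
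\int(1-y)h\chi'\,q_x&=\int vq\,h\chi'-\int(1-y)q\,(h'\chi'u_x+h\chi''\theta_x).
\end{align*}
All the remaining integrands are supported in $\Omega=\{x:\theta(t,x)\in\operatorname{supp}\chi\}$, where $C_*^{-1}\le\theta\le C_*$. With $\xi=|u_x|+|\theta_x|$, they are bounded by
\[
C_*(|\sigma|+|q|)(v+\xi)\le C_*\frac{(1+\xi)(v+\xi)}v .
\]
Now $\int_\Omega\xi^2/v\le C_*D$, $\int_\Omega1/v\le C_*\Pi$ and $\int v=1$. Hence
\[
|\Lambda'+\sigma(t,0)|\le C+C_*\big(1+D+\sqrt{D\Pi}\big),
\]
and Young's inequality gives \eqref{wall}.
\end{proof}

We can now prove the estimate that replaces the usual entropy inequality.

\begin{lemma}[Basic energy estimates]\label{Len}
There is $\delta>0$, depending only on $c_v,\kappa,\ua,\oa$, such that in each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)} the functions $E$ and $\av{D+B}$ are ultimately bounded.
\end{lemma}
\begin{proof}
\emph{Cases {\rm(b)} and {\rm(c)}.} Here $B\le C_*$. We have $\Theta=\theta$ at the walls, and
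\[
\Theta_x=(a_1-a_0)v,\qquad \Theta_t=(1-y)a_0'+ya_1'+(a_1-a_0)u .
\]
The boundary fluxes therefore cancel when we combine the two equations in \eqref{es}:
\[
\frac d{dt}\int(e-\Theta s)+\int\Theta d=\int(fu+r)-\int\Theta_ts+\kappa(a_1-a_0)\ln\frac{a_1}{a_0}.
\]
Consequently
\begin{equation}\label{ball}
\frac d{dt}\int(e-\Theta s)+\ua D\le C(1+\|u\|+\|s\|)+|a_1-a_0|\,\|u\|\,\|s\| .
\end{equation}
Next add \eqref{V1} and \eqref{V2}, and insert \eqref{wall}. With $J=\int[(2-x-y)u-\ln v]-2\Lambda$ we obtain
\[
J'+\frac12\Pi+\int(u^2+\theta)\le C_*D+C .
\]
Let $\varepsilon=\ua/(2C_*)$, with the constant $C_*$ of the last line, and set
\[
\cL=\int(e-\Theta s)+\varepsilon J+A,\qquad W=D+\Pi+E .
\]
Since $\int(\ln v)_+\le1$, we can fix the constant $A$ so that $\cL$ is bounded above and below by positive multiples of $E+\int(|\ln\theta|+|\ln v|)$. The last two inequalities give
\begin{equation}\label{LD}
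\cL'+c_*W\le C(1+\|u\|+\|s\|)+|a_1-a_0|\,\|u\|\,\|s\| .
\end{equation}
By \eqref{osc} and \eqref{logs}, $\|u\|+\|\ln\theta\|+\|\ln v\|\le C_*W^{1/2}$. In particular $\cL\le CW$.

In case (b), the last term of \eqref{LD} is at most $\delta C_*W$, and we choose $\delta=c_*/(2C_*)$. In case (c), we have $\|(\ln\theta)_-\|\le4(\int\theta^{-1})^{1/4}\le4(D/r_0)^{1/4}$, so by \eqref{logs} that term is at most $CW^{3/4}$. In both cases Young's inequality leads to
\[
\cL'+C^{-1}(\cL+D)\le C .
\]
As $\cL(0)\le C_N$, we get $\cL(t)\le C_Ne^{-t/C}+C$. An integration over $((t-1)_+,t)$ then bounds $\av D$.

\medskip
\emph{Case {\rm(a)}.} Integrating \eqref{es} and using (N), we find
\begin{equation}\label{ESN}
|E'+k\Gamma|\le C\sqrt E,\qquad S'\ge D+k\ua\Gamma^*-2k .
\end{equation}
This time let $J=\int(y-x)u$, so that $|J|\le\sqrt{2E}$. Subtract \eqref{V2} from \eqref{V1} and use $\int u_x/v\le\sqrt{D\Pi}$. This gives $J'+\frac12\Pi\le\frac12D+CE$. Together with \eqref{ESN} and $E\ge1$, it implies
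\[
\Big(\frac JE\Big)'\le-\frac\Pi{2E}+\frac D2+\frac{2k\Gamma}E+C .
\]
For a constant $A\ge c_v+3$ put $\cL=A\ln E-S+J/E$. Then
\begin{equation}\label{LN}
\cL'\le C_0+\frac{C_0A}{\sqrt E}-(A-2)\frac{k\Gamma}E-\frac D2-k\ua\Gamma^*-\frac\Pi{2E},
\end{equation}
where $C_0$ is a constant of type $C$ that does not depend on $A$. Jensen's inequality gives $\int(\ln\theta)_+\le\ln(1+\int\theta)\le\ln E+C$, so
\begin{equation}\label{coer}
\cL\ge\ln E+c_v\int(\ln\theta)_-+\int|\ln v|-C .
\end{equation}

Set $D_0=2(C_0+2)$. By \eqref{osc},
\[
E-1\le\Big(c_v+\frac D2\Big)e^{\sqrt{D/\kappa}}\,\Gamma .
\]
Hence there is $\eta>0$, depending only on $D_0,c_v,\kappa$, such that $\Gamma/E\ge\eta$ whenever $D\le D_0$ and $E\ge2$. Fix $A$ with $(A-2)k\eta\ge C_0+2$, and then $E_0\ge2$ with $C_0A\le\sqrt{E_0}$. If $E\ge E_0$, then \eqref{LN} gives $\cL'\le-1$, both for $D\le D_0$ and for $D>D_0$.

If $E<E_0$ and $\cL'>-1$, then \eqref{LN} shows that $D+B+\Pi\le C$. In that situation \eqref{osc} and \eqref{logs} yield $\cL\le C$.

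We have proved that, for some $C_1$ of type $C$, $\cL'\le-1$ almost everywhere on $\{\cL>C_1\}$. Thus $\cL(t)\le\max\{C_1,\cL(0)-t\}$, where $\cL(0)\le C_N$. By \eqref{coer}, $E$ and $|S|$ are ultimately bounded. Integrating \eqref{ESN} over $((t-1)_+,t)$ shows that $\av{\Gamma}$ and $\av{D+\Gamma^*}$ are ultimately bounded as well.
\end{proof}

The next lemma is the form of \eqref{LZ} that we need.

\begin{lemma}\label{Lrep}
Define
\begin{gather*}
b(t,x)=\int_0^xu\,dx'-\int(1-y)u,\qquad m(t,x)=\int(u^2+\theta)+\int_0^xf\,dx'-\int(1-y)f,\\
G(t,\tau,x)=\exp\Big\{b(t,x)-b(\tau,x)-\int_\tau^tm(t',x)\,dt'\Big\}.
\end{gather*}
Then $|b|+|m|\le CE$ and $|m_x|\le F$. For $0\le t_0\le t<T^*$,
\begin{equation}\label{rep}
v(t,x)=G(t,t_0,x)v(t_0,x)+\int_{t_0}^tG(t,\tau,x)\theta(\tau,x)\,d\tau .
\end{equation}
\end{lemma}
\begin{proof}
The bounds are immediate. Integrate the momentum equation over $(0,x)$ and eliminate $\sigma(t,0)$ by \eqref{V2}. The result is $\sigma=b_t-m$. Since $v_t=u_x=\sigma v+\theta$, formula \eqref{rep} is the variation of constants formula.
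\end{proof}

Lower bounds follow from \eqref{rep} on time intervals of length one.

\begin{lemma}\label{Llow}
The functions $\|1/v\|_\infty$ and $\|1/\theta\|_\infty$ are ultimately bounded.
\end{lemma}
\begin{proof}
By Lemmas \ref{Len} and \ref{Lrep}, $G(t,\tau,x)\ge K^{-1}$ for $0\le t-\tau\le1$. For $t\le1$ this gives $v\ge v_0/C_N$.

For $t\ge1$, the set
\[
\mathcal T_t=\big\{\tau\in[t-1,t]:\ (D+B)(\tau)\le2\av{D+B}(t)\big\}
\]
has measure at least $\frac12$. By \eqref{osc}, $\min\theta(\tau)\ge K^{-1}$ for $\tau\in\mathcal T_t$. So \eqref{rep} with $t_0=t-1$ gives $v(t,x)\ge K^{-1}$.

To treat $\theta$, note that $\sigma u_x\ge-\theta^2/(4v)$ and $r\ge0$. Hence $\zeta=1/\theta$ satisfies
\[
c_v\zeta_t-\Big(\frac{\kappa\zeta_x}v\Big)_x\le\frac1{4v}.
\]
Fix $\tau$ and test this inequality with $(\zeta-\ell)_+$, where
\[
\ell(t)=\max\big\{\|\zeta(\tau)\|_\infty,1/\ua\big\}+\frac1{4c_v}\int_\tau^t\|1/v\|_\infty\,dt' .
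\]
Under (D) there is no boundary term. Under (N) the boundary term on the right-hand side is $k\sum_{i}\big[\theta^{-2}(\theta-a_i)(\zeta-\ell)_+\big]_{x=i}\le0$. Therefore $\zeta\le\ell$ for $t\ge\tau$. We conclude by taking $\tau=0$ if $t\le1$, and $\tau\in\mathcal T_t$ if $t\ge1$.
\end{proof}

When the force is large, $m$ has no evident sign. The decay of $G$ comes instead from the constraint $\int v=1$.

\begin{lemma}\label{Lker}
Suppose that $E\le K_0$ and $\theta\ge1/K_0$ for $t\in[t_0,T^*)$. Then there are $K_1,\lambda>0$, depending only on $K_0$, $F$ and $c_v$, such that
\begin{equation}\label{decay}
G(t,\tau,x)\le K_1e^{-\lambda(t-\tau)}\qquad(t_0\le\tau\le t<T^*,\ 0\le x\le1).
\end{equation}
\end{lemma}
\begin{proof}
In this proof all constants depend only on $K_0$, $F$ and $c_v$. Fix $x_0\in[0,1]$ and set $Y(t)=\exp\int_{t_0}^tm(t',x_0)\,dt'$. Since $b$ is bounded and $|m_x|\le F$,
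\[
G(t,\tau,x)\ge K^{-1}\frac{Y(\tau)}{Y(t)}\,e^{-F(t-\tau)|x-x_0|}.
\]
For $\xi\ge0$, the set of $x\in[0,1]$ with $|x-x_0|\le(1+\xi)^{-1}$ has measure at least $(1+\xi)^{-1}$. Hence $\int e^{-F\xi|x-x_0|}\ge e^{-F}(1+\xi)^{-1}$. Integrating \eqref{rep} in $x$ and using $\int v=1$, we arrive at the renewal inequality
\begin{equation}\label{renew}
Y(t)\ge c_0\int_{t_0}^t\frac{Y(\tau)}{1+t-\tau}\,d\tau,\qquad c_0>0 .
\end{equation}
Because $\int_0^\infty(1+\xi)^{-1}d\xi=\infty$, we can choose first $L$ large and then $\lambda>0$ small so that
\[
c_0\int_0^L\frac{e^{-\lambda\xi}}{1+\xi}\,d\xi>1 .
\]
Put $Z(t)=e^{-\lambda t}Y(t)$. Given $t_0\le\tau\le t$, let $t_*$ be a point where $Z$ attains its minimum over $[\tau,t]$. If $t_*\ge\tau+L$, then \eqref{renew} would give
\[
Z(t_*)\ge c_0\int_0^L\frac{e^{-\lambda\xi}}{1+\xi}Z(t_*-\xi)\,d\xi>Z(t_*).
\]
So $t_*<\tau+L$. As $|Z'/Z|=|m-\lambda|\le K$, it follows that $Z(t)\ge Z(t_*)\ge e^{-KL}Z(\tau)$. In other words $Y(\tau)/Y(t)\le e^{KL}e^{-\lambda(t-\tau)}$. Since $b$ is bounded, this is \eqref{decay} at $x=x_0$.
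\end{proof}

To use \eqref{decay} in \eqref{rep}, we need a bound for $\av{\|\theta\|_\infty}$ that does not involve $\max v$. It is obtained in two steps. Write
\[
X=\int\frac{u_x^2}v,\qquad\text{so that}\qquad \|u\|_\infty^2\le X .
\]

\begin{lemma}\label{Ldual}
The function $\av{X+\|e\|^2}$ is ultimately bounded.
\end{lemma}
\begin{proof}
Let
\[
j(t,x)=\int_x^1e\,dx'-\int ye,\qquad g(t,x)=\int_0^xvj\,dx',\qquad I(t)=\frac12\int vj^2 .
\]
Then $j_x=-e$, $|j|\le E$, $|g|\le E$ and $0\le I\le E^2$. By Fubini's theorem $\int vj=0$, so $g$ vanishes at both walls. Therefore
\[
I'=\frac12\int u_xj^2+\int g_xj_t=\int uje+\int ge_t .
\]
We insert \eqref{es} and observe that $v(\sigma u+q)=(\kappa\theta+u^2/2)_x-\theta u$. Two integrations by parts give
\[
I'+\int e\Big(\kappa\theta+\frac{u^2}2\Big)=-\kappa\big[j\theta\big]_{x=0}^{x=1}+\int uj(e+\theta)+\int g(fu+r).
\]
It follows that
\begin{equation}\label{dual}
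I'+C^{-1}\|e\|^2\le CE^2\big(1+B+X^{1/2}\big).
\end{equation}
On the other hand, multiplying the momentum equation by $u$ gives
\begin{equation}\label{kin}
\frac d{dt}\|u\|^2+X\le\int\frac{\theta^2}v+CE .
\end{equation}
Integrate \eqref{dual} and \eqref{kin} over $((t-1)_+,t)$ and use Lemmas \ref{Len} and \ref{Llow}. We get
\[
\av{\|e\|^2}\le K+K\av X^{1/2},\qquad \av X\le K+K\av{\|e\|^2},
\]
and the lemma follows.
\end{proof}

The second step is the classical estimate for $\|e\|^2+\int u^4$ (cf.\ \cite{AKM}). Thanks to Lemma \ref{Ldual}, it closes without an upper bound for $v$.

\begin{lemma}\label{Lup}
The functions $\|v\|_\infty$ and $\av{\|u_x\|^2+\|\theta_x\|^2+\|\theta\|_\infty^2}$ are ultimately bounded.
\end{lemma}
\begin{proof}
Multiply the energy equation in \eqref{es} by $\tilde e=e-c_v\Theta$. The boundary term is zero under (D), and equals $-kc_v\sum_i(\theta(t,i)-a_i)^2\le0$ under (N). Since $|\Theta_t|\le C(1+|u|)$ and $\int v=1$,
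\begin{align*}
\frac12\frac d{dt}\|\tilde e\|^2&\le-\int\frac1v(\kappa\theta_x+uu_x-\theta u)\big(c_v\theta_x+uu_x-c_v(a_1-a_0)v\big)+C(1+\|e\|^2)\\
&\le-\frac{c_v\kappa}2\int\frac{\theta_x^2}v+C\int\frac{u^2u_x^2+\theta^2u^2}v+C(1+\|e\|^2).
\end{align*}
Multiplying the momentum equation by $4u^3$ gives
\[
\frac d{dt}\int u^4+6\int\frac{u^2u_x^2}v\le6\int\frac{\theta^2u^2}v+C(1+\|e\|^2).
\]
Moreover $\int\theta^2u^2/v\le KX\|e\|^2$ by Lemma \ref{Llow}. For a large constant $A$ of type $C$, the function $Z=1+\|\tilde e\|^2+A\int u^4$ is comparable to $1+\|e\|^2$ and satisfies
\[
Z'+c_v\kappa\int\frac{\theta_x^2}v\le K(1+X)Z .
\]
For $t\le1$ we apply Gronwall's inequality with $Z(0)\le C_N$. For $t\ge1$ we apply \eqref{UG} with $\tau=1$. By Lemma \ref{Ldual}, $Z$ is ultimately bounded, and hence so is $\av{\int\theta_x^2/v}$. The same then holds for $\av{\|\theta\|_\infty^2}$, because
\[
\|\theta\|_\infty\le\int\theta+\Big(\int\frac{\theta_x^2}v\Big)^{1/2}.
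\]

We now use \eqref{rep} and Lemma \ref{Lker}. With $t_0=0$ they give
\[
\|v(t)\|_\infty\le C_N+C_N\int_0^te^{-\lambda_N(t-\tau)}\|\theta(\tau)\|_\infty\,d\tau\le C_N .
\]
With $t_0=T_N$, the constants in \eqref{decay} do not depend on $N$, and we get
\[
\|v(t)\|_\infty\le C_Ne^{-(t-T_N)/C}+C\qquad(t\ge T_N).
\]
So $\|v\|_\infty$ is ultimately bounded. The bounds for $\av X$ and $\av{\int\theta_x^2/v}$ now give the remaining assertion.
\end{proof}

No derivative of the data has entered the estimates so far. We turn to $z=(\ln v)_x$, using Kanel's variable $z-u$ \cite{Kanel}.

\begin{lemma}\label{Lz}
We have
\begin{align}
\|z(t)\|&\le e^{-\lambda_Nt}\|z(0)\|+C_N&&(t\ge0),\label{z1}\\
\|z(t)\|&\le e^{-(t-T_N)/C}\big(\|z(0)\|+C_N\big)+C&&(t\ge T_N).\label{z2}
\end{align}
\end{lemma}
\begin{proof}
We have $z_t=(u_x/v)_x=u_t+p_x-f$ and $p_x=\theta_x/v-pz$. So $w=z-u$ solves
\[
w_t+pw=\frac{\theta_x}v-pu-f .
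\]
By Lemmas \ref{Llow} and \ref{Lup}, $p\ge K^{-1}$. The right-hand side has $L^2$ norm at most $K(1+\|\theta_x\|+\|\theta\|_\infty)$, and the integrals of this quantity over unit time intervals are at most $K$. Hence
\[
\|w(t)\|\le e^{-(t-t_0)/K}\|w(t_0)\|+K .
\]
Taking $t_0=0$ gives \eqref{z1}. Taking $t_0=T_N$ and using \eqref{z1} at that time gives \eqref{z2}.
\end{proof}

The last lemma bounds the first derivatives of $u$ and $\theta$.

\begin{lemma}\label{LH1}
Let $\|z(0)\|\le R$, and put
\[
\mathcal N=\|u_x\|^2+\|\theta_x\|^2,\qquad \mathcal D=\|u_{xx}\|^2+\|\theta_{xx}\|^2 .
\]
\begin{itemize}
\item[\rm(i)] On $[0,T^*)$, $\mathcal N+\av{\mathcal D}$ is bounded by a constant $C(N,R,\mathcal N(0))$.
\item[\rm(ii)] For each $\tau>0$ we have $\mathcal N\le C(N,R,\tau)$ on $[\tau,T^*)$.
\item[\rm(iii)] There is a time $T(N,R)$ such that $\|z\|+\mathcal N+\av{\mathcal D}\le C$ on $[T(N,R),T^*)$.
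\end{itemize}
\end{lemma}
\begin{proof}
In this proof $K$ also depends on a bound for $\|z\|$. By Lemma \ref{Lz}, we may take $K=C(N,R)$ for all $t\ge0$, and $K=C$ after a time that depends only on $N$ and $R$.

Write the momentum equation as
\[
u_t=\frac{u_{xx}}v-\frac{u_xz}v-\frac{\theta_x}v+pz+f
\]
and multiply it by $-u_{xx}$. Since $u_x$ has mean zero, $\|u_x\|_\infty^2\le2\|u_x\|\|u_{xx}\|$. We obtain
\begin{equation}\label{Hu}
\frac d{dt}\|u_x\|^2+K^{-1}\|u_{xx}\|^2\le K\big(1+\|u_x\|^2+\|\theta_x\|^2+\|\theta\|_\infty^2\big).
\end{equation}

Next let $\Theta_1=(1-x)a_0+xa_1$ and
\[
H=1+\kappa\int\frac{\theta_x^2}v+k\sum_{i=0,1}\big(\theta(t,i)-a_i\big)^2,
\]
where the sum is absent under (D). Multiply the temperature equation by $(\theta-\Theta_1)_t$. Under both boundary conditions,
\[
\int q_x(\theta-\Theta_1)_t=-\frac12H'-\frac\kappa2\int\frac{u_x\theta_x^2}{v^2}+(a_1'-a_0')\int q .
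\]
(For strong solutions this identity is justified, as usual, by mollification in time.) It follows that
\begin{equation}\label{Ht}
H'+c_v\|\theta_t\|^2\le K(1+\|u_x\|_\infty)H+K\big(\|u_x\|_\infty^2+\|\theta\|_\infty^2\big)\|u_x\|^2 .
\end{equation}

By Lemma \ref{Lup}, the integrals over unit time intervals of $H$, of $\|u_x\|^2$, and of the right-hand side of \eqref{Hu} are at most $K$. We first apply \eqref{UG} to \eqref{Hu}. After any positive delay, this bounds $\|u_x\|$, and then also the integrals of $\|u_{xx}\|^2$ and $\|u_x\|_\infty^2$ over unit intervals. We next apply \eqref{UG} to \eqref{Ht}. After a second delay, this bounds $H$ and the integrals of $\|\theta_t\|^2$ over unit intervals. Finally, the relations
\[
q_x=c_v\theta_t-\sigma u_x-r,\qquad \kappa\theta_{xx}=v(q_x+qz)
\]
give $\|\theta_{xx}\|\le K(\|q\|+\|q_x\|)$, which controls the integrals of $\|\theta_{xx}\|^2$. This proves (ii) and (iii). For (i) we use the ordinary Gronwall inequality on $[0,2]$ in addition.
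\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
We use the following fixed point theorem of Horn \cite[Theorem 6]{Horn}.

\begin{quote}\it
Let $\Sigma_0\subset\Sigma_1\subset\Sigma_2$ be nonempty convex subsets of a Banach space $\mathbb B$. Assume that $\Sigma_0$ and $\Sigma_2$ are compact and that $\Sigma_1$ is open relative to $\Sigma_2$. Let $\cP:\Sigma_2\to\mathbb B$ be continuous. Suppose that for some integer $n\ge1$ we have $\cP^j\Sigma_1\subset\Sigma_2$ for $1\le j\le n-1$ and $\cP^j\Sigma_1\subset\Sigma_0$ for $n\le j\le2n-1$. Then $\cP$ has a fixed point in $\Sigma_0$.
\end{quote}

The argument has four steps.

\medskip
\noindent{\bf Step 1: Proof of Theorem \ref{T1}.}\quad On a bounded subset of $\X$, the numbers $N$, $\|z(0)\|$ and $\mathcal N(0)$ are bounded. Lemmas \ref{Len}, \ref{Llow}, \ref{Lup}, \ref{Lz} and \ref{LH1}(i) therefore bound $\|(v,u,\theta)\|_{H^1}$, $\|1/v\|_\infty$ and $\|1/\theta\|_\infty$ on $[0,T^*)$, uniformly on that subset and independently of $T^*$. By the local theory $T^*=\infty$.

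For $t\ge T(N,R)$, the same lemmas and Lemma \ref{LH1}(iii) give these bounds with constants of type $C$. Since $\|\theta\|_\infty\le E/c_v+\|\theta_x\|$, we obtain \eqref{abs1} and \eqref{abs2}.

\medskip
\noindent{\bf Step 2: Continuous dependence.}\quad Consider two solutions $(v^{(i)},u^{(i)},\theta^{(i)})$, $i=1,2$, with data in a bounded set $\mathcal B$. Let $(\hat v,\hat u,\hat\theta)$ be their difference, and put
\[
\Delta=\|\hat v\|^2+\|\hat u\|^2+c_v\|\hat\theta\|^2 .
\]
Subtract the equations and multiply by $\hat v$, $\hat u$ and $\hat\theta$. The boundary terms vanish or have a favourable sign. The two position functions differ by at most $\|\hat v\|$, and $f,r$ are Lipschitz in $y$. After absorbing $\hat u_x$ and $\hat\theta_x$ into the dissipation, we find
\[
\Delta'\le C_{\mathcal B}\Big(1+\sum_{i=1,2}\big(\|u^{(i)}_x\|_\infty^2+\|\theta^{(i)}_x\|_\infty^2\big)\Big)\Delta,
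\]
where $C_{\mathcal B}$ also depends on the Lipschitz constants of $f$ and $r$.

By Lemma \ref{LH1}(i), the coefficient has bounded integrals over bounded time intervals. So $\Delta(t)\le C(\mathcal B,t)\Delta(0)$. Interpolating with the $H^1$ bound, we see that the solution at time $t$ depends continuously on the data in $\mathcal B$ with respect to the maximum norm.

\medskip
\noindent{\bf Step 3: The periodic solution.}\quad From now on the forcing is $\omega$-periodic. Then $\cP$ maps $\X$ into itself, and $\cP^j$ is the solution map at time $j\omega$. We replace $v$ by the coordinate
\[
\varphi=\ln v-\int\ln v,\qquad\text{so that}\qquad v=\frac{e^\varphi}{\int e^\varphi},\qquad \varphi_x=z .
\]
This identifies $\X$, homeomorphically for the maximum norm, with a convex subset of the Banach space
\[
\mathbb B=\Big\{(\varphi,u,\theta)\in C([0,1])^3:\ \int\varphi=0\Big\}.
\]
The sets
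\[
\mathcal K(R,R')=\big\{(\varphi,u,\theta)\in\X:\ \|\varphi_x\|\le R,\ \ \|u\|_{H^1}+\|\theta\|_{H^1}\le R',\ \ \theta\ge1/R'\big\}
\]
are convex and bounded in $\X$. They are compact in $\mathbb B$, by the Arzel\`a--Ascoli theorem and the weak lower semicontinuity of the norms. By Step 2, $\cP$ is continuous on each of them.

By Theorem \ref{T1} there is $M_0$ such that $\Sigma_0=\mathcal K(M_0,M_0)$ contains $\cP^j\mathcal B$ for every bounded $\mathcal B$ and all sufficiently large $j$. Choose $N_0$ so that $\Sigma_0$ lies in the open convex set
\[
O=\big\{(\varphi,u,\theta)\in\mathbb B:\ \|\varphi\|_\infty<N_0,\ \ \|u\|_\infty<N_0,\ \ N_0^{-1}<\min\theta\le\max\theta<N_0\big\}.
\]
All data in $O\cap\X$ satisfy \eqref{dataN} with $N=e^{2N_0}$. With the constants of \eqref{z1} for this $N$, choose $R\ge M_0$ so large that
\[
e^{-\lambda_N\omega}R+C_N\le R .
\]
Take any data in $O\cap\X$ with $\|\varphi_x\|\le R$. By \eqref{z1}, the solution satisfies $\|z(j\omega)\|\le R$ for all $j\ge1$. By Lemmas \ref{Len}, \ref{Llow} and \ref{LH1}(ii), there is $R'\ge M_0$ such that its values at the times $j\omega$, $j\ge1$, all belong to
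\[
\Sigma_2=\mathcal K(R,R').
\]
The number $R'$ depends on $N$, $R$ and $\omega$, but not on the $H^1$ norms of $u_0$ and $\theta_0$.

Now set $\Sigma_1=O\cap\Sigma_2$. This set is convex, it is relatively open in $\Sigma_2$, and it contains $\Sigma_0$. We have just shown that $\cP^j\Sigma_1\subset\Sigma_2$ for all $j\ge1$. Since $\Sigma_1$ is bounded, $\cP^j\Sigma_1\subset\Sigma_0$ for all large $j$. Horn's theorem gives a fixed point of $\cP$.

By uniqueness, the solution issuing from this fixed point is $\omega$-periodic. It satisfies \eqref{abs1} and \eqref{abs2} for large $t$, and hence for all $t$.

\medskip
\noindent{\bf Step 4: The attractor.}\quad Choose $n$ with $\cP^j\Sigma_0\subset\Sigma_0$ for all $j\ge n$, and put $\Sigma=\bigcup_{j=0}^{n-1}\cP^j\Sigma_0$. This set is bounded in $\X$ and compact in $\mathbb B$. It satisfies $\cP\Sigma\subset\Sigma$, and it absorbs every bounded subset of $\X$. Since $\cP$ is continuous on $\Sigma$, the sets $\cP^j\Sigma$ form a decreasing sequence of nonempty compact sets. Their intersection
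\[
\mathcal A=\bigcap_{j\ge0}\cP^j\Sigma
\]
is nonempty and compact, and $\cP\mathcal A=\mathcal A$. Every neighbourhood of $\mathcal A$ contains $\cP^j\Sigma$ for large $j$, so $\mathcal A$ attracts every bounded subset of $\X$. This finishes the proof of Theorem \ref{T2}. \qed

\begin{thebibliography}{99}\small

\bibitem{AKM} S.N. Antontsev, A.V. Kazhikhov and V.N. Monakhov, {\it Boundary Value Problems in Mechanics of Nonhomogeneous Fluids.} North-Holland, Amsterdam, 1990.

\bibitem{CF} N. Chaudhuri and E. Feireisl, Navier--Stokes--Fourier system with Dirichlet boundary conditions. {\it Appl. Anal.} {\bf 101} (2022), 4076--4094.

\bibitem{DZ} B. Ducomet and A. Zlotnik, Lyapunov functional method for 1D radiative and reactive viscous gas dynamics. {\it Arch. Ration. Mech. Anal.} {\bf 177} (2005), 185--229.

\bibitem{FGS} E. Feireisl, P. Gwiazda and A. \'Swierczewska-Gwiazda, Time periodic motion of temperature driven compressible fluids. {\it Math. Ann.} {\bf 387} (2023).

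\bibitem{FMNP} E. Feireisl, P.B. Mucha, A. Novotn\'y and M. Pokorn\'y, Time-periodic solutions to the full Navier--Stokes--Fourier system. {\it Arch. Ration. Mech. Anal.} {\bf 204} (2012), 745--786.

\bibitem{FS} E. Feireisl and A. \'Swierczewska-Gwiazda, The Rayleigh--B\'enard problem for compressible fluid flows. {\it Arch. Ration. Mech. Anal.} {\bf 247} (2023).

\bibitem{HZ} D. Hoff and M. Ziane, The global attractor and finite determining nodes for the Navier--Stokes equations of compressible flow with singular initial data. {\it Indiana Univ. Math. J.} {\bf 49} (2000), 843--889.

\bibitem{Horn} W.A. Horn, Some fixed point theorems for compact maps and flows in Banach spaces. {\it Trans. Amer. Math. Soc.} {\bf 149} (1970), 391--404.

\bibitem{Jiang} S. Jiang, Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains. {\it Comm. Math. Phys.} {\bf 200} (1999), 181--193.

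\bibitem{Kanel} Ya.I. Kanel', On a model system of equations of one-dimensional gas motion. {\it Differential Equations} {\bf 4} (1968), 374--380.

\bibitem{KS} A.V. Kazhikhov and V.V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas. {\it J. Appl. Math. Mech.} {\bf 41} (1977), 273--282.

\bibitem{LL} J. Li and Z. Liang, Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier--Stokes system in unbounded domains with large data. {\it Arch. Ration. Mech. Anal.} {\bf 220} (2016), 1195--1208.

\bibitem{LZ} Y. Liao and H. Zhao, Global existence and large-time behavior of solutions to the Cauchy problem of one-dimensional viscous radiative and reactive gas. {\it J. Differential Equations} {\bf 265} (2018), 2076--2120.

\bibitem{MUY} H. Ma, S. Ukai and T. Yang, Time periodic solutions of compressible Navier--Stokes equations. {\it J. Differential Equations} {\bf 248} (2010), 2275--2293.

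\bibitem{MN} A. Matsumura and T. Nishida, Periodic solutions of a viscous gas equation. In {\it Recent Topics in Nonlinear PDE IV}, North-Holland, Amsterdam, 1989, 49--82.

\bibitem{MY} A. Matsumura and S. Yanagi, Uniform boundedness of the solutions for a one-dimensional isentropic model system of compressible viscous gas. {\it Comm. Math. Phys.} {\bf 175} (1996), 259--274.

\bibitem{NN} T. Nakamura and S. Nishibata, Large-time behavior of spherically symmetric flow of heat-conductive gas in a field of potential forces. {\it Indiana Univ. Math. J.} {\bf 57} (2008), 1019--1054.

\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass. {\it SIAM J. Math. Anal.} {\bf 28} (1997), 259--269.

\bibitem{Temam} R. Temam, {\it Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. Springer, New York, 1997.

\bibitem{VZ} A. Valli and W.M. Zaj\k{a}czkowski, Navier--Stokes equations for compressible fluids: global existence and qualitative properties of the solutions in the general case. {\it Comm. Math. Phys.} {\bf 103} (1986), 259--296.

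\bibitem{WZ1} H. Wang and R. Zhang, Initial and initial boundary value problems for the Navier--Stokes equations with temperature-dependent transport coefficients and large data. arXiv:2609.24435.

\bibitem{WZ2} H. Wang and R. Zhang, The outer pressure problem for the compressible Navier--Stokes system with temperature-dependent transport coefficients. arXiv:2609.24416.

\bibitem{WZh} T. Wang and H. Zhao, One-dimensional compressible heat-conducting gas with temperature-dependent viscosity. {\it Math. Models Methods Appl. Sci.} {\bf 26} (2016), 2237--2275.

\end{thebibliography}
\end{document}
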